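\documentclass[11pt]{article}
\usepackage[textwidth=15.2cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\del}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\thb}{\underline{\theta}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cDb}{\overline{\mathcal D}}
\newcommand{\Lie}{\mathcal L}

\begin{document}

\title{\bf BMS algebra and the quadratic form Hamiltonian\\ in light-cone gravity to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ananth, Brink and Majumdar proposed that the residual reparameterizations of four-dimensional light-cone gravity form a BMS algebra. Their analysis stops at first order in the coupling $\kappa$ and excludes superrotations. We construct the symmetry in closed form, to all orders in $\kappa$. The transformations shift modes that are polynomial in $x^-$, a term without which the original supertranslations do not close. Arbitrary supertranslations and arbitrary smooth superrotations then preserve the Hamiltonian and the symplectic form, and their canonical generators obey the generalized BMS algebra with no central term. The proof also expresses the Hamiltonian as an exact quadratic form $\int \cD\bar h\,\cDb h$, with a closed formula for $\cDb h$. This structure was previously known through order $\kappa^2$.
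\end{abstract}

\tableofcontents

\section{Introduction}

The symmetries of an asymptotically flat spacetime at null infinity include the supertranslations of Bondi, van der Burg, Metzner and Sachs (BMS)~\cite{BMS}. The Lorentz part of the BMS algebra can be enlarged as well, to meromorphic superrotations~\cite{BT} or to all smooth vector fields in two dimensions~\cite{CL}. The second extension is called the generalized BMS algebra.

Light-cone gravity~\cite{SS,BCL} retains only the helicity fields $h$ and $\bar h$, so one may ask how much of this symmetry it keeps. Ananth, Brink and Majumdar~\cite{ABM1,ABM2} argued that a BMS algebra survives in the bulk as a residual gauge invariance (see also~\cite{AM}). Their supertranslation is $\delta h=T(x,\bar x)\,\del_+h$. They verified that it preserves the Hamiltonian to order $\kappa$, and found that the same test rules out superrotations. They also related the symmetry to the quadratic form $H=\int\cD\bar h\,\cDb h$. That form was found at order $\kappa$ and conjectured to all orders in~\cite{BBK}, and was extended to order $\kappa^2$ in~\cite{ABMMS}. The recent work of Ananth and Bhave~\cite{AB} gives a criterion for the next order and leaves its existence in the full theory open.

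We treat both questions to all orders. The supertranslation must first be corrected. Although $T\del_+h$ does preserve the Hamiltonian at every order, two such transformations fail to commute already in the free theory (appendix~\ref{app:B}). The actual residual reparameterization has further terms, beginning with a shift of $h$ by $\sqrt2\,x^-\del^2T/\kappa$. We therefore allow modes that are polynomial in $x^-$. They describe flat space in other coordinates, and we call them zero modes. For every function $T$ and every transverse vector field $Y$, we then obtain a transformation $\delta_{T,Y}$ in closed form and prove that
\begin{enumerate}
\item[(i)] it maps solutions to solutions and leaves the Hamiltonian invariant;
\item[(ii)] these transformations close on the generalized BMS algebra;
\item[(iii)] they are canonical, and their generators obey the algebra without a central term;
\item[(iv)] the Hamiltonian is a quadratic form, with exactly one transverse derivative in each term of $\cDb h$.
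\end{enumerate}
Statement (iv) holds in particular for the usual Hamiltonian, with no zero modes. The results are classical. ``To all orders'' means as identities between vertices with any number of legs, at momenta for which no intermediate $p^+$ vanishes. Statement (ii) also holds for fields of finite amplitude.

Several ingredients are taken from the covariant literature. The algebra itself is known, and related algebras act on null hypersurfaces at finite distance~\cite{DGH,DGGP,CFP}. The use of flat vacua labeled by Goldstone fields follows~\cite{HLMS,CoLo,CFR}. A positive mass formula based on the affine parameter and the Gauss--Bonnet theorem was found for light cones by Chru\'sciel and Paetz~\cite{CP} (see also~\cite{Tafel}), and our proof of (iv) adapts their idea to the null plane. What is new is (i)--(iv) for the interacting theory in which the unphysical fields have been eliminated.

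Section 2 sets up the theory with its zero modes, and derives the Hamiltonian and the residual transformations. Statements (i)--(iv) are established in sections 3.1--3.4. The appendices contain the solution of the field equations, the comparison with~\cite{ABM2}, and explicit checks at low orders.

\section{Gravity in the light-cone gauge}

We use the conventions of~\cite{ABM2}: $x^\pm=(x^0\pm x^3)/\sqrt2$, $x=(x_1+ix_2)/\sqrt2$, $\del=(\del_1+i\del_2)/\sqrt2$ and $\kappa^2=8\pi G$. The time is $x^+$, and $d^3x=dx^-d^2x$. The conditions $g_{--}=g_{-i}=0$ bring the metric to the form
\begin{equation}\label{metric}
ds^2=-2e^{\phi}dx^+(dx^-+Vdx^+)+q_{ij}(dx^i-U^idx^+)(dx^j-U^jdx^+)\,.
\end{equation}
The last gauge condition and the physical fields are given by
\begin{equation}\label{gauge}
q_{ij}=e^\psi\gamma_{ij}\,,\qquad \phi=\frac\psi2\,,\qquad \gamma=e^{\kappa\mathsf h}\,,\qquad h=\frac{\mathsf h_{11}+i\,\mathsf h_{12}}{\sqrt2}\,,
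\end{equation}
with $\mathsf h$ symmetric and traceless. The surfaces of constant $x^\pm$ have null normals
\begin{equation}
\ell=e^{-\phi}\del_-=-\nabla x^+\,,\qquad n=\del_+-V\del_-+U^i\del_i\,,\qquad g(\ell,n)=-1\,.
\end{equation}
Their metric $q_{ij}$ has covariant derivative $D_i$ and Gauss curvature $K$, and is used in all contractions unless $\gamma$ is displayed. We define
\begin{align}
\chi_{ij}&=\half e^{-\phi}\del_-q_{ij}\,,& \chib_{ij}&=\half(\del_+-V\del_-+\Lie_U)\,q_{ij}\,,\label{chi}\\
A_i&=g(\nabla_i\ell,n)=\half(\del_i\phi-e^{-\phi}q_{ij}\del_-U^j)\,,&\zeta_i&=A_i-\del_i\phi\,,\label{A}
\end{align}
and write $\theta,\thb$ for the traces of $\chi,\chib$. The Ricci components $\mathcal R(\ell,\ell)$, $\mathcal R(\ell,\del_i)$, $\mathcal R_{ij}$ and $\mathcal R(\ell,n)$ vanish when, respectively,
\begin{align}
\del_-^2\psi&=\tfrac14\,\del_-\gamma^{ij}\del_-\gamma_{ij}\,,\label{E1}\\
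\del_-\big[e^\psi(2A_i-\del_i\phi)\big]&=R_i\,,\label{E2}\\
2e^{-\phi}\del_-\chib_{ij}+\theta\chib_{ij}+\thb\chi_{ij}-4\chi^k{}_{(i}\chib_{j)k}&=2\zeta_i\zeta_j-2D_{(i}\zeta_{j)}-Kq_{ij}\,,\label{E3}\\
\ell\,(n\phi-\del_-V+\thb)&=D^2\phi+|D\phi|^2-D\!\cdot\! A-2|A|^2-\chi\!\cdot\!\chib\,,\label{E4}
\end{align}
where
\begin{equation}\label{R}
R_i=e^\psi\big(\half\del_-\gamma^{jk}\del_i\gamma_{jk}-\del_-\del_i\phi-\del_-\del_i\psi+\del_i\phi\,\del_-\psi\big)+\del_k(e^\psi\gamma^{jk}\del_-\gamma_{ij})\,.
\end{equation}
These are the standard characteristic equations (appendix~\ref{app:A}). Solving them requires a definition of $1/\del_-$.

\subsection{Perturbative expansion and zero modes}\label{sec:pert}

Take smooth functions $X^a$ ($a=1,2$) and $C$ on the transverse plane, or on an open part of it, with $\det(\del_iX^a)>0$. Set
\begin{equation}
\rho=\sqrt{\det(\del_iX^a)}\,,\qquad F=\rho\,x^++C\,,
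\end{equation}
and let $F_a$, $F_{ab}$ be the derivatives of $F$ with respect to $X^a$ at fixed $x^+$. Define
\begin{equation}\label{Z}
Z^a=X^a+Z^-F_a\,,\qquad Z^+=F+\half Z^-F_aF_a\,,\qquad \del_-Z^-=\sqrt{\det(\delta_{ab}+Z^-F_{ab})}\,,
\end{equation}
with $Z^-=0$ at $x^-=0$. The flat metric $-2dZ^+dZ^-+dZ^adZ^a$ becomes
\begin{equation}\label{vac}
\mathring g=-2\rho\,dx^+dZ^-+(dX^a+Z^-dF_a)^2\,.
\end{equation}
It has the form \eqref{metric}, with $e^\phi=\rho\,\del_-Z^-$ and $e^\psi=\rho^2\det(\delta_{ab}+Z^-F_{ab})$. All four gauge conditions therefore hold. We call \eqref{vac} the vacuum with labels $(X,C)$. The \emph{standard vacuum} is $X^a=x^a$, $C=0$. For $X^a=x^a$ and to first order in $C$,
\begin{equation}\label{vac1}
\mathring h=\frac{\sqrt2}{\kappa}\,x^-\del^2C\,,\qquad \mathring\psi=2x^-\del\bar\del C\,.
\end{equation}
We treat all quantities as formal power series in $C$ and $x^+$. Each term of a vacuum quantity is then a polynomial in $x^-$.

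On the surface $x^+=0$ we write $h=\mathring h+u$ and expand in $u$. To isolate the term with $m\geq2$ legs we use commuting nilpotent parameters, as in~\cite{RS}:
\begin{equation}
(u,\bar u)=\sum_{r=1}^m\epsilon_r\,(u_r,\bar u_r)\,,\qquad \epsilon_r^2=0\,.
\end{equation}
Here $u_r$ and $\bar u_r$ are independent wave packets. Their Fourier transforms in $x^-$ are smooth, with compact transverse support and with $p^+$ in a compact set $I_r$. We assume that no sum of a nonempty proper subfamily of the $I_r$ contains zero. Such packets probe every momentum configuration in which no intermediate $p^+$ vanishes. A variation $\delta u$ is treated as one of the packets.

Every quantity splits as $P=\mathring P+P_{\rm rad}$, where $\mathring P$ is its value at $u=0$. We call $P$ \emph{radiative} if $\mathring P=0$, and we call $\mathring P|_{x^-=0}$ the \emph{boundary value} of $P$. The inverse derivative is
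\begin{equation}\label{inv}
\frac1{\del_-}P=\int_0^{x^-}\mathring P+\int_{-\infty}^{x^-}P_{\rm rad}\,,
\end{equation}
which is the primitive with zero boundary value.

The coefficient of a nonempty proper subproduct of the $\epsilon_r$, in any quantity, is again a wave packet, with $p^+$ in the corresponding sum of the $I_r$. Indeed, this property is preserved by products, by derivatives and by multiplication with polynomials in $x^-$. It is also preserved by \eqref{inv}, which on such packets is the usual division by $p^+$. These coefficients can therefore be substituted for packets in any of our identities. The coefficient of $\epsilon_1\cdots\epsilon_m$ decreases rapidly as $x^-\to-\infty$. It need not decrease at $+\infty$, but it drops out on multiplication by any radiative quantity. We thus have two rules.
\begin{enumerate}
\item[(a)] Radiative quantities form an ideal on which $\del_-$ is invertible. They have compact transverse support and decrease rapidly as $x^-\to-\infty$.
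\item[(b)] A product with two radiative factors decreases rapidly as $x^-\to\pm\infty$.
\end{enumerate}
We write $P\simeq P'$ if the difference consists of such products and of transverse derivatives of radiative quantities. The limit $\lim_{x^-\to\infty}\int d^2x\,P$ is insensitive to these terms.

Given the labels and $u$, equations \eqref{E1}--\eqref{E4} determine in turn $\psi$, $A_i$, $U^i$, $\chib_{ij}$ and $V$, and hence $\del_+h$. Appendix~\ref{app:A} shows that this gives a unique solution of all ten Einstein equations. In the standard vacuum it is ordinary light-cone perturbation theory.

\subsection*{The Hamiltonian}

Consider first the standard vacuum. As shown in appendix~\ref{app:A}, the Hamiltonian of the closed form light-cone action~\cite{SS,BCL} is
\begin{equation}\label{Hlc}
H_{\rm lc}=\frac1{\kappa^2}\int d^3x\;e^{\phi+\psi}\big(|\zeta|^2-D\!\cdot\!\zeta-K\big)\,,
\end{equation}
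with the transverse integral done first. By the trace of \eqref{E3}, the integrand equals $\del_-(e^\psi\thb)$. Moreover
\begin{equation}\label{thb}
e^\psi\thb=\del_+e^\psi-V\del_-e^\psi+\del_i(e^\psi U^i)\simeq\del_+\psi\,,
\end{equation}
since $\psi$, $U^i$ and $V$ are radiative in this vacuum. Therefore
\begin{equation}\label{Hpsi}
\kappa^2H_{\rm lc}=\lim_{x^-\to\infty}\int d^2x\;\del_+\psi\,.
\end{equation}

We now slice the null surface by an affine parameter in place of $x^-$. In an arbitrary vacuum, put
\begin{equation}
\lambda=\frac1{\del_-}\Big(\frac{e^\phi}{\rho}\Big)\,,\qquad L=\rho\,\ell\,.
\end{equation}
Then $\nabla_LL=0$, $L(\lambda)=1$ and $\mathring\lambda=Z^-$. The difference $\lambda-x^-$ has positive order in our expansion, so the change of variable is a Taylor expansion and preserves (a) and (b). Let $S_\Lambda$ be the surface $x^+=0$, $\lambda=\Lambda$. Its metric is $q_{ij}$. Its tangent vectors and its second null normal are
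\begin{equation}
e_i=\del_i-\del_i\lambda\,L\,,\qquad N=\frac n\rho-q^{ij}\del_j\lambda\,\del_i+\half q^{ij}\del_i\lambda\,\del_j\lambda\,L\,,\qquad g(L,N)=-1\,.
\end{equation}
The connection on its normal bundle is
\begin{equation}\label{Di}
\cD_i=g(\nabla_{e_i}L,N)=A_i-\del_i\log\rho-\rho\,\chi_i{}^j\del_j\lambda\,.
\end{equation}
Let $\chi_N$ and $\theta_N$ be the second fundamental form and the expansion of $S_\Lambda$ along $N$. In a vacuum, $S_\Lambda$ lies in the null plane $Z^-=\Lambda$. Its metric is then flat, and $N=\del/\del Z^+$ is covariantly constant. Hence \emph{$\cD_i$, $\chi_N$, $\theta_N$ and the Gauss curvature of $S_\Lambda$ are radiative for every choice of labels.}

We need the variation of a null expansion, given in lemma 3.1 of~\cite{AMS}. Displace a spacelike surface in a Ricci-flat spacetime along $v=aN+bL$, keep $N$ null and normal, and put $c=-g(L,\nabla_vN)$. Including the change of the area element, the lemma reads
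\begin{equation}\label{var}
\delta_v(\sqrt q\,\theta_N)=\sqrt q\,\Big[c\,\theta_N+a\big(\theta_N^2-|\chi_N|^2\big)+D^2b-2\cD^iD_ib+b\big(\cD^i\cD_i-D^i\cD_i-K\big)\Big],
\end{equation}
where $D_i$ and $K$ refer to that surface.

A change of $\Lambda$ is the case $b=1$, $a=c=0$. The divergence integrates to zero over $S_\Lambda$. So does $\sqrt q\,K$, by the Gauss--Bonnet theorem, because $q$ differs from a flat metric by terms of compact support. Integrating from $\Lambda=-\infty$, we obtain
\begin{equation}\label{H}
H\;\equiv\;\frac1{\kappa^2}\lim_{\Lambda\to\infty}\int_{S_\Lambda}d^2x\,\sqrt q\,\theta_N\;=\;\frac1{\kappa^2}\int d^3x\;\frac{e^{\psi/2}}{\rho}\,\gamma^{ij}\,\cD_i\cD_j\,.
\end{equation}
The last integral converges by (b).

In the standard vacuum, the metric in the coordinates $(x^+,\lambda,x^i)$ has the form \eqref{metric} with $\phi=0$ and $n=N$. Equation \eqref{thb} then applies to $\sqrt q\,\theta_N$. Since $\lambda-x^-$ is radiative, the change of coordinates alters $\psi$ only by products of radiative quantities. Comparison with \eqref{Hpsi} gives
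\begin{equation}\label{HH}
H=H_{\rm lc}\qquad\text{in the standard vacuum.}
\end{equation}
Thus \eqref{H} extends the usual Hamiltonian to fields with zero modes.

\subsection{Residual gauge transformations}\label{sec:res}

Let $\delta g=\Lie_\xi g$. The conditions $g_{--}=g_{-i}=0$ are equivalent to $g^{++}=g^{+i}=0$. They are preserved if and only if
\begin{equation}\label{res1}
\del_-\xi^+=0\,,\qquad \del_-\xi^i=e^\phi q^{ij}\del_j\xi^+\,.
\end{equation}
Writing $f=\xi^+$, the variations of $g^{+-}$ and of $\det q$ give
\begin{equation}
\delta\phi=\xi^\mu\del_\mu\phi+\del_-\xi^-+\del_+f+U^i\del_if\,,\qquad \delta\psi=\xi^\mu\del_\mu\psi+\del_i\xi^i-U^i\del_if\,.
\end{equation}
The condition $\phi=\psi/2$ therefore requires
\begin{equation}\label{res2}
\del_-\xi^-=\half\del_i\xi^i-\del_+f-\tfrac32\,U^i\del_if\,.
\end{equation}
These equations are triangular, so \emph{a residual vector field is determined by its boundary value}. For a function $T$ and a vector field $Y^i$ on the transverse space, we choose the boundary value
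\begin{equation}\label{hat}
\hat\xi=f\,\del_++Y^i\del_i\,,\qquad f=T+\half x^+\del_iY^i\,.
\end{equation}
This is the function $f$ of~\cite{ABM2}, now with no restriction on $Y^i$. The solution is
\begin{equation}\label{xi}
\xi^+=f\,,\quad \xi^i=Y^i+\del_jf\,\frac1{\del_-}\big(e^{-\psi/2}\gamma^{ij}\big)\,,\quad \xi^-=\frac1{2\del_-}\Big[\del_i(\xi^i-Y^i)-3U^i\del_if\Big]\,.
\end{equation}
Using \eqref{chi} to remove the time derivative from $\Lie_\xi g$, we find
\begin{equation}\label{dgamma}
\delta_{T,Y}\gamma_{ij}=(\xi^-+fV)\,\del_-\gamma_{ij}+2e^{-\psi}\big[f\chib_{ij}+D_{(i}W_{j)}\big]^{\rm TF}\,,\qquad W^i=\xi^i-fU^i\,,
\end{equation}
where TF denotes the trace-free part. At $x^+=0$, everything on the right is a known functional of $h$, $\bar h$ and the labels.

We must check that the zero modes stay within the family \eqref{vac}. Let the labels vary as
\begin{equation}\label{labels}
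\delta_{T,Y}X^a=Y^i\del_iX^a\,,\qquad \delta_{T,Y}C=\rho\,T+Y^i\del_iC\,.
\end{equation}
Then $\delta\rho=Y^i\del_i\rho+\half\rho\,\del_iY^i$, and so $\delta F=\hat\xi(F)$. The induced change of \eqref{Z} defines a vector field $\eta$ by $\delta Z^\mu=\eta(Z^\mu)$, and $\delta\mathring g=\Lie_\eta\mathring g$. All vacua obey the gauge conditions, so $\eta$ is residual. At $x^-=0$ we have $(Z^+,Z^-,Z^a)=(F,0,X^a)$, so $\eta$ has boundary value $\hat\xi$. Hence $\eta=\mathring\xi$, that is,
\begin{equation}\label{dZ}
\delta_{T,Y}Z^\mu=\mathring\xi(Z^\mu)\,.
\end{equation}
It follows that \eqref{dgamma} and \eqref{labels} map the solutions of section~\ref{sec:pert} to solutions of the same kind. Conversely, every variation of the labels has the form \eqref{labels}. Any other residual transformation of these solutions thus differs from some $\delta_{T,Y}$ by one whose vacuum part is a Poincar\'e transformation.

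For parameters of compact support, the labels carry no information beyond $h$ and $\bar h$. In that case we may take $X^a-x^a$ and $C$ to have compact support, so that $X$ is a diffeomorphism of the plane. The value of $\mathring\gamma$ at $x^\pm=0$ fixes $X$ up to a holomorphic map, which is the identity outside a compact set and hence everywhere. The value of $\del_-\mathring\gamma$ fixes the trace-free Hessian of $C$, and hence $C$. For general parameters one must also keep the two integration constants of \eqref{E1}.

\section{BMS symmetry to all orders}

\subsection{Invariance of the Hamiltonian}\label{sec:inv}

We use the surface integral in \eqref{H}. Under $\delta=\delta_{T,Y}$, both the metric and the function $\lambda$ change. Undoing the diffeomorphism $\xi$ restores the metric and displaces $S_\Lambda$ along
\begin{equation}
v=\xi-(\delta\lambda)\,L\,.
\end{equation}
The tangential part of $v$ only reparameterizes the surface. The effect of its normal part is given by \eqref{var}, with $b=-g(v,N)$.

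In a vacuum $N=-\nabla Z^-$, so \eqref{dZ} gives
\begin{equation}
\mathring b=\mathring\xi(Z^-)-\delta Z^-=0\,.
\end{equation}
The displaced surface thus stays in the plane $Z^-=\Lambda$. Its normal is again the constant vector $\del/\del Z^+$, since this is true for all labels. Hence $\mathring c=0$ as well.

Both $b$ and $c$ are therefore radiative. The term $\sqrt q\,D^2b$ in \eqref{var} integrates to zero. Each of the other terms has two radiative factors and vanishes as $\Lambda\to\infty$, by (b). We conclude that
\begin{equation}\label{dH}
\delta_{T,Y}H=0
\end{equation}
\emph{for all $T$ and $Y$, in every vacuum and to all orders in $\kappa$.}

To compare with~\cite{ABM2}, take $T=0$ and $Y=(Y^1+iY^2)/\sqrt2$ with $\del Y=0$. Poles are allowed outside the support of the wave packets. At $x^+=0$ we have $\xi=Y^i\del_i$, and \eqref{dgamma} becomes exactly
\begin{equation}\label{dY}
\delta_Yh=Y\bar\del h+\overline Y\del h+(\del\overline Y-\bar\del Y)\,h\,.
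\end{equation}
This is the transformation of~\cite{ABM2}, where invariance of the Hamiltonian required $\bar\del^2Y=0$. That restriction results from holding the zero mode of $\psi$ fixed. Starting from the standard vacuum, this mode in fact shifts by $\delta\mathring\psi=\bar\del Y+\del\overline Y$. With $\mathring\gamma_{ij}=\delta_{ij}$ and $C=0$, the free part of \eqref{H} is $\int|\bar\del h+h\,\bar\del\mathring\psi|^2$, and the two terms $\mp h\,\bar\del^2Y$ in its variation cancel.

\subsection{Realization of the generalized BMS algebra}\label{sec:alg}

The vector fields \eqref{xi} depend on the metric. The commutator of two transformations is therefore $[\delta_1,\delta_2]\,g=\Lie_\eta g$, with the modified bracket~\cite{BT}
\begin{equation}
\eta=[\xi_2,\xi_1]+\delta_1\xi_2-\delta_2\xi_1\,.
\end{equation}
Both transformations preserve the gauge conditions, so $\eta$ is residual and it suffices to find its boundary value. The last two terms do not contribute, because \eqref{hat} is independent of the fields and of the labels. Since $\xi^-$ has zero boundary value, the first term gives $[\hat\xi_2,\hat\xi_1]$. This has the form \eqref{hat}, with
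\begin{align}
Y_{12}^i&=Y_2^j\del_jY_1^i-Y_1^j\del_jY_2^i\,,\label{Y12}\\
T_{12}&=Y_2^i\del_iT_1+\half T_2\,\del_iY_1^i-(1\leftrightarrow2)\,.\label{T12}
\end{align}
The same bracket governs the labels, since $\delta X^a=\hat\xi(X^a)$ and $\delta F=\hat\xi(F)$. Hence
\begin{equation}\label{alg}
\big[\delta_{T_1,Y_1},\delta_{T_2,Y_2}\big]=\delta_{T_{12},Y_{12}}\,.
\end{equation}
This is the generalized BMS algebra. Restricting $Y$ to be holomorphic and at most linear gives the algebra stated in~\cite{ABM2}. Time evolution is the case $T=1$, $Y=0$, and it commutes with every supertranslation.

In the standard vacuum, the first terms of a supertranslation are (appendix~\ref{app:C})
\begin{align}\label{dT}
\delta_Th={}&\frac{\sqrt2}\kappa\,x^-\del^2T+T\,\frac{\del\bar\del}{\del_-}h+x^-\big(\bar\del T\,\del+\del T\,\bar\del\big)h+\half(x^-)^2\,\del\bar\del T\,\del_-h\nonumber\\
&+\frac2{\del_-}\big(\del T\,\bar\del-\bar\del T\,\del-\del\bar\del T\big)h+\mathcal O(\kappa)\,.
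\end{align}
The second term is the one retained in~\cite{ABM2}. For $T=x$ we obtain $\big(x\frac{\del\bar\del}{\del_-}+x^-\del-2\frac{\del}{\del_-}\big)h$, which is the dynamical boost $J^-$ with its spin term for helicity two.

The derivation of \eqref{alg} did not use rule (b), and it extends to fields of finite amplitude. Take finite labels, and a region $0\le x^-\le x^-_{\max}$ in which the determinant in \eqref{Z} stays positive. Call a smooth function radiative if it vanishes to infinite order at $x^-=0$, and let $1/\del_-=\int_0^{x^-}$. These functions again form an ideal on which $\del_-$ is invertible. Equations \eqref{E1}--\eqref{E4} are linear differential equations in $x^-$ for the successive unknowns, so they can be solved throughout the region. Then \eqref{dgamma} and \eqref{alg} hold on $x^+=0$ with no expansion in $\kappa$.

\subsection{Canonical generators}\label{sec:can}

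In this subsection, $\delta$, $\delta'$ and $\delta''$ are variations of $u$ at fixed labels. The symplectic potential of the Einstein--Hilbert action is
\begin{equation}
\vartheta^\mu=\frac{\sqrt{-g}}{2\kappa^2}\,\big(g^{\mu\alpha}g^{\nu\beta}-g^{\mu\nu}g^{\alpha\beta}\big)\nabla_\nu\delta g_{\alpha\beta}\,.
\end{equation}
In our gauge $\sqrt{-g}=e^{\phi+\psi}$, $\delta g^{+\mu}=\delta\phi\,\ell^\mu$, $\Gamma^+_{-\mu}=0$ and $\Gamma^+_{ij}=\chi_{ij}$. These give
\begin{equation}\label{theta}
2\kappa^2\vartheta^+=e^\psi\big(2\del_-\delta\phi+\del_-\delta\psi-\half\delta\gamma^{ij}\del_-\gamma_{ij}\big)+\half\,\delta(\del_-e^\psi)\,.
\end{equation}
Up to a total variation, this is the kinetic term of the light-cone action \eqref{action} with $\del_+$ replaced by $\delta$. The light-cone symplectic form is therefore
\begin{equation}
\Omega(\delta',\delta'')=\int d^3x\;\omega^+\,,\qquad \omega^\mu=\delta'\vartheta^\mu(\delta'')-\delta''\vartheta^\mu(\delta')\,,
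\end{equation}
and it converges by (b). We use two standard identities, valid for solutions and linearized solutions of the Einstein equations~\cite{LW}. The first is $\del_\mu\omega^\mu=0$. The second states that, for any vector field $v$ held fixed under $\delta$,
\begin{equation}\label{k}
\begin{split}
\omega^\mu(\delta g,\Lie_vg)&=\del_\nu k^{\mu\nu}(\delta g,v)\,,\\
k^{\mu\nu}&=\frac1{2\kappa^2}\,\delta\big[\sqrt{-g}\,(\nabla^\nu v^\mu-\nabla^\mu v^\nu)\big]+v^\mu\vartheta^\nu-v^\nu\vartheta^\mu\,.
\end{split}
\end{equation}

A BMS transformation changes $\delta'g$ by $\Lie_\xi\delta'g+\Lie_{\delta'\xi}g$, and likewise $\delta''g$. The two identities then give
\begin{equation}
\delta_{T,Y}\,\omega^+=\del_\nu\big[\xi^\nu\omega^+-\xi^+\omega^\nu+k^{+\nu}(\delta'g,\delta''\xi)-k^{+\nu}(\delta''g,\delta'\xi)\big]\,.
\end{equation}
The bracket vanishes for $\nu=+$. Each of its terms contains one $\delta'$ variation and one $\delta''$ variation, and both are radiative. By (b) there is no surface term, so
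\begin{equation}\label{dOmega}
\delta_{T,Y}\,\Omega=0\,.
\end{equation}

We can now confirm that \eqref{H} generates time evolution in every supertranslated vacuum:
\begin{equation}\label{ham}
\delta H=\Omega(\delta,\del_+)\qquad\text{for }X^a=x^a\text{ and any }C\,.
\end{equation}
For $C=0$ and $v=\del_+$, linearizing \eqref{k} gives $2\kappa^2k^{+-}\simeq\del_+\delta g_{ii}-\del_i\delta g_{+i}\simeq2\del_+\delta\psi$. Equation \eqref{ham} then follows from \eqref{Hpsi}. For general $C$, the difference of the two sides is invariant under all $\delta_T$, by \eqref{dH}, \eqref{alg} and \eqref{dOmega}. The only part of $\delta_T$ that lowers the degree in $C$ is the shift $\delta_TC=T$. The term of lowest degree in the difference is thus independent of $C$, and so it vanishes.

When $\rho\neq1$, the coordinate $x^+$ is normalized differently from the inertial time $Z^+$. The invariant $H$ must then be distinguished from the generator of $\del_+$. By \eqref{T12}, the latter does not commute with a superrotation that has $\del_iY^i\neq0$.

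Next we pass to canonical fields $w,\bar w$, in which $\Omega$ has the free form
\begin{equation}\label{Om0}
\Omega_0(\delta',\delta'')=\int d^3x\,\big(\del_-\delta'\bar w\,\delta''w+\del_-\delta'w\,\delta''\bar w\big)
\end{equation}
for all labels. At degree zero in $(C,u)$, the form obtained from \eqref{theta} differs from \eqref{Om0} by a positive $2\times2$ matrix independent of $x^-$. A linear rescaling of the two real components of $u$ removes it. Suppose that the first remaining correction $\Omega_j$ has total degree $j\geq1$ in $(C,u)$. It is closed, so $\Omega_j=\delta\alpha$, where the Poincar\'e lemma gives a one-form $\alpha$ that vanishes at $u=0$. By (b), derivatives and $1/\del_-$ may be integrated by parts in $\alpha$, which brings it to the form $\Omega_0(z,\cdot\,)$ with $z$ radiative. Taking $u+z$ as the new field removes $\Omega_j$, and induction on $j$ gives $w$. In the standard vacuum this is a redefinition of the familiar kind that removes $\del_+$ from the vertices. It contains no transverse derivatives, because \eqref{E1} and \eqref{theta} contain none.

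By \eqref{dOmega}, the vector field $\delta_{T,Y}w$ preserves $\Omega_0$ at fixed labels. It vanishes at $w=0$. If $\delta^{(j)}_{T,Y}w$ is its part of degree $j$ in $w$ and $\bar w$, it is generated by
\begin{equation}\label{G}
G_{T,Y}=\sum_{j\geq1}\frac1{j+1}\int d^3x\,\big(\del_-\bar w\;\delta^{(j)}_{T,Y}w+\text{c.c.}\big)\,,\qquad \delta_{T,Y}w=\{w,G_{T,Y}\}\,.
\end{equation}
Let $\delta^\circ$ denote the variation \eqref{labels} of the labels at fixed $w$. The algebra \eqref{alg} and the Jacobi identity show that the two sides of
\begin{equation}\label{GG}
\{G_2,G_1\}+\delta^\circ_1G_2-\delta^\circ_2G_1=G_{12}
\end{equation}
generate the same transformation of $w$. Both vanish at $w=0$, so they are equal. No central term can occur.

As at null infinity~\cite{HLMS}, the variation of the zero modes can be included in the bracket by adjoining momenta $\Pi,\Pi_a$ conjugate to $C,X^a$. Define
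\begin{equation}
Q_{T,Y}=G_{T,Y}+\int d^2x\,\big[\Pi\,(\rho T+Y^i\del_iC)+\Pi_a\,Y^i\del_iX^a\big]\,.
\end{equation}
These charges generate the whole of \eqref{dgamma}, including its inhomogeneous term. Equations \eqref{GG} and \eqref{dH} become
\begin{equation}\label{QQ}
\{Q_{T_2,Y_2},Q_{T_1,Y_1}\}=Q_{T_{12},Y_{12}}\,,\qquad \{H,Q_{T,Y}\}=0\,.
\end{equation}

\subsection{The quadratic form to all orders}\label{sec:QF}

Equation \eqref{H} is already a sum of two squares. To put it in the helicity basis, define
\begin{equation}\label{root}
\cDb h=\frac{e^{\psi/4}}{\kappa\sqrt\rho}\,\Big[(e^{-\kappa\mathsf h/2})_{1j}+i\,(e^{-\kappa\mathsf h/2})_{2j}\Big]\,\cD_j\,,
\end{equation}
and let $\cD\bar h$ be its complex conjugate. Since $\gamma^{-1}=e^{-\kappa\mathsf h}$,
\begin{equation}\label{QF}
H=\int d^3x\;\cD\bar h\;\cDb h\,.
\end{equation}
By \eqref{HH}, this holds for the usual light-cone Hamiltonian. In that case $\rho=1$, and \eqref{E1}, \eqref{E2} and \eqref{Di} give
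\begin{align}
\psi&=\frac1{4\del_-^2}\big(\del_-\gamma^{ij}\del_-\gamma_{ij}\big)\,,\\
\cD_i&=\tfrac14\del_i\psi+\half e^{-\psi}\frac1{\del_-}R_i-\half e^{-\psi/2}\big(\delta_i^j\,\del_-\psi+\gamma^{jk}\del_-\gamma_{ki}\big)\frac{\del_j}{\del_-}e^{\psi/2}\,.\label{Dclosed}
\end{align}
The expansion starts with $\cDb h=\bar\del h+\mathcal O(\kappa)$. \emph{Every term has exactly one transverse derivative, and no inverse transverse derivative occurs.} This remains true after any field redefinition without transverse derivatives, in particular in the canonical fields. The quadratic form therefore exists to all orders, as conjectured in~\cite{BBK}, which answers the question left open in~\cite{AB}.

The square root is not unique. Appendix~\ref{app:C} gives an orthogonal transformation of \eqref{root} which preserves \eqref{QF} to all orders and reproduces the root of~\cite{BBK,ABM2} at order $\kappa$.

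\section{Concluding remarks}

The residual gauge invariance of light-cone gravity realizes the generalized BMS algebra canonically, at every order in the coupling. The invariance of the Hamiltonian and its quadratic form have a common origin in \eqref{var}. A displacement along the null rays gives the square, and a BMS displacement gives zero. The object $\cDb h$ is the normal connection of the affine slices of the null plane, and it vanishes on all the vacua \eqref{vac}.

There are limits to these statements. We have not addressed the convergence of the expansion, or vertices at vanishing intermediate $p^+$. In particular, \eqref{QF} is an identity of formal series. It does not by itself give a positive energy theorem on a complete null plane, where focusing produces caustics. Of the Poincar\'e generators, the algebra \eqref{alg} contains $P^-$, $J^-$, $\bar J^-$, $P$, $\bar P$ and $J$, and we do not claim that the other four normalize it. Finally, the symmetry is spontaneously broken, and $\Pi,\Pi_a$ were introduced only as conjugate variables. Relating them to gravitational memory would be the next step toward deriving soft theorems from \eqref{QQ}.

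\appendix

\section{The field equations and their solution}\label{app:A}

\subsection*{Ricci components}

The tensor $B=\nabla\ell=\half\Lie_\ell g$ is symmetric and annihilates $\ell$. We have
\begin{equation}\label{comm}
[n,\ell]=-\beta\,\ell-e^{-\phi}\del_-U^i\del_i\,,\qquad \beta\equiv n\phi-\del_-V\,,
\end{equation}
from which $B(\del_i,\del_j)=\chi_{ij}$, $B(\del_i,n)=A_i$, $B(n,n)=\beta$ and $\nabla\!\cdot\ell=\theta$. For any vector $v$, the Ricci identity gives
\begin{equation}
\mathcal R(\ell,v)=\nabla_\mu(B^{\mu\nu}v_\nu)-\half B^{\mu\nu}(\Lie_vg)_{\mu\nu}-v\theta\,.
\end{equation}
Taking $v=\ell,\del_i,n$ in turn,
\begin{align}
\mathcal R(\ell,\ell)&=-\ell\theta-|\chi|^2\,,\\
\mathcal R(\ell,\del_i)&=D_j\chi^j{}_i+\chi^j{}_i\del_j\phi-\del_i\theta-\ell A_i-\theta A_i\,,\\
\mathcal R(\ell,n)&=D\!\cdot\!A+2A\!\cdot\!D\phi-2|A|^2-\ell\beta-\theta\beta-\chi\!\cdot\!\chib-n\theta\,.
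\end{align}
The first gives \eqref{E1} when $\phi=\psi/2$. The second gives \eqref{E2}, on using
\begin{equation}
2e^\psi D_j(e^\phi\chi^j{}_i)=e^\psi\del_i\del_-\psi+\del_k(e^\psi\gamma^{jk}\del_-\gamma_{ij})+\half e^\psi\del_-\gamma^{jk}\del_i\gamma_{jk}\,.
\end{equation}
For the third, note that $\theta=\ell\psi$ and $\thb=n\psi+\del_iU^i$. Equation \eqref{comm} then implies
\begin{equation}
n\theta+\beta\theta=\ell\thb-e^{-\phi}D^i\big[e^\phi(\del_i\phi-2A_i)\big]\,,
\end{equation}
and \eqref{E4} follows. Finally, the left side of \eqref{E3} minus its right side is $\mathcal R_{ij}$. This is the standard evolution equation for the transverse second fundamental form of a null hypersurface~\cite{GJ}, written for the generator $\del_-$.

\subsection*{Existence and uniqueness}

The vacuum parts of all quantities are given, and they satisfy the equations because $\mathring g$ is flat. Given $q_{ij}$, set $\phi=\psi/2$. By (a), equations \eqref{E2} and \eqref{A} fix the radiative parts of $A_i$ and $U^i$. Equation \eqref{E3} is linear in $\chib$. It has a unique solution by iteration, since $\chi$ has positive order in the expansion. Equation \eqref{E4}, with $n\phi=\half(\thb-\del_iU^i)$, then fixes $V$. The relation
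\begin{equation}
\del_+q_{ij}=2\chib_{ij}+V\del_-q_{ij}-\Lie_Uq_{ij}
\end{equation}
now determines the Taylor series in $x^+$. We impose \eqref{E1} at $x^+=0$.

The Ricci tensor of the resulting metric has the traceless form
\begin{equation}
\mathcal R^{\mu\nu}=r_1\,n^\mu n^\nu+2r^i\,\ell^{(\mu}(\del_i)^{\nu)}+r_2\,\ell^\mu\ell^\nu\,,
\end{equation}
with radiative coefficients. The Bianchi identity reads $\nabla_\mu(\mathcal R^{\mu\nu}v_\nu)=\half\mathcal R^{\mu\nu}(\Lie_vg)_{\mu\nu}$. For $v=\ell$ it gives $\nabla\!\cdot(r_1n)+\beta r_1=0$. As $r_1=\mathcal R(\ell,\ell)$ vanishes at $x^+=0$, it vanishes to all orders in $x^+$. For $v=\del_i$ the identity then gives $\del_-(e^\psi q_{ij}r^j)=0$, so $r^i=0$ by (a). For $v=\del_+$ it gives $\del_-(e^\psi r_2)=0$, so $r_2=0$.

\subsection*{The light-cone action}

The closed form action~\cite{SS,BCL,ABM2} is
\begin{align}\label{action}
S=\frac1{2\kappa^2}\int d^4x\,\Big\{&e^\psi\big(2\del_+\del_-\phi+\del_+\del_-\psi-\half\del_+\gamma^{ij}\del_-\gamma_{ij}\big)\nonumber\\
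&-e^\phi\gamma^{ij}\big(\del_i\del_j\phi+\half\del_i\phi\del_j\phi-\del_i\phi\del_j\psi-\tfrac14\del_i\gamma^{kl}\del_j\gamma_{kl}+\half\del_i\gamma^{kl}\del_k\gamma_{jl}\big)\nonumber\\
&-\half e^{\phi-2\psi}\gamma^{ij}\frac1{\del_-}R_i\,\frac1{\del_-}R_j\Big\}\,.
\end{align}
It is linear in time derivatives, so the last two lines give $-H_{\rm lc}$. For unimodular $\gamma$,
\begin{equation}
2e^\psi K=-\del_i(\gamma^{ij}\del_j\psi)-\del_i\del_j\gamma^{ij}+\tfrac14\gamma^{ij}\del_i\gamma^{kl}\del_j\gamma_{kl}-\half\gamma^{ij}\del_i\gamma^{kl}\del_k\gamma_{jl}\,.
\end{equation}
The second line is therefore $e^{\phi+\psi}(2K+\half|D\phi|^2)$, up to a transverse divergence. By \eqref{E2}, the third is $-\half e^{\phi+\psi}|2\zeta+D\phi|^2$. Their sum is $-2e^{\phi+\psi}(|\zeta|^2+\zeta\!\cdot\!D\phi-K)$. One transverse partial integration gives \eqref{Hlc}.

\section{Supertranslations without zero modes}\label{app:B}

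Consider the transformation $\tilde\delta_Th=T\del_+h$ of~\cite{ABM1,ABM2} in the standard vacuum. It has the same form in the canonical fields, since the redefinition contains no transverse derivatives. By \eqref{ham} and \eqref{Om0},
\begin{equation}
\tilde\delta_TH=\Omega_0(T\del_+w,\del_+w)=\int d^3x\;T\,\del_-(\del_+\bar w\,\del_+w)=0\,.
\end{equation}
This extends their invariance statement to all orders. In the free theory, however,
\begin{equation}
[\tilde\delta_T,\tilde\delta_{T=1}]\,h=\big(\del T\,\bar\del+\bar\del T\,\del+\del\bar\del T\big)\frac{\del\bar\del}{\del_-^2}h\,.
\end{equation}
This vanishes only for constant $T$, whereas the BMS algebra requires it to vanish for all $T$.

Terms with fewer transverse derivatives cannot repair this. Write $s=1/\del_-$ and $\Delta=\del_i\del_i$, and consider $\delta h=\mathsf Oh$ with
\begin{equation}
\mathsf O=\half Ts\Delta+\mathsf B_i\,\del_i+\mathsf B\,.
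\end{equation}
Here $\mathsf B_i$ and $\mathsf B$ are linear operators in $x^-$, acting on modes with $p^+\neq0$. They may depend on $x^+$ and $x^i$, and may mix $h$ with $\bar h$. The free equation is preserved if and only if $\del_+\mathsf O=[\half s\Delta,\mathsf O]$. The terms with three transverse derivatives, and the trace-free terms with two, give
\begin{equation}
[s,\mathsf B_i]=-\del_iT\,s^2\,,\qquad [\del_{(i}\mathsf B_{j)}]^{\rm TF}=0\,.
\end{equation}
Commuting the second equation with $s$ yields $[\del_i\del_jT]^{\rm TF}=0$. Thus $T$ is a combination of $1$, $x$, $\bar x$ and $x\bar x$. These are exactly the parameters for which the inhomogeneous term in \eqref{dT} is absent.

\section{Lowest orders in $\kappa$}\label{app:C}

We again write $s=1/\del_-$, and put $\tau=\del\bar\del T$.

\subsection*{The supertranslation and its generator}

Equation \eqref{dgamma} is equivalent to
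\begin{equation}
\delta\gamma_{ij}=\xi^\mu\del_\mu\gamma_{ij}+2M_{(i}{}^k\gamma_{j)k}-M_k{}^k\gamma_{ij}\,,\qquad M_i{}^k=\del_i\xi^k-U^k\del_if\,.
\end{equation}
In the standard vacuum, to the order needed,
\begin{equation}
U^k=-\kappa\,s\del_j\mathsf h_{jk}\,,\qquad \xi^k=x^-\del_kT-\kappa\,\del_jT\,s\mathsf h_{jk}\,,\qquad \xi^-=\half(x^-)^2\tau\,.
\end{equation}
Inserting $\gamma=1+\kappa\mathsf h+\half\kappa^2\mathsf h^2+\dots$, the terms of the form $x^-\del_i\del_kT\,\mathsf h_{kj}$ cancel between the two sides. What remains is
\begin{equation}
\delta\mathsf h_{ij}=\mathring\xi^\mu\del_\mu\mathsf h_{ij}+2\Big[\frac{x^-}\kappa\del_i\del_jT-\del_{(i}\big(s\mathsf h_{j)k}\,\del_kT\big)+\del_{(i}T\,s\del^k\mathsf h_{j)k}\Big]^{\rm TF}+\mathcal O(\kappa)\,,
\end{equation}
whose helicity-two component is \eqref{dT}.

To first order in $C$ and in $u$, one may take $w=e^{\mathring\psi/2}u$, with $\mathring\psi$ from \eqref{vac1}. At $C=0$ the generator \eqref{G} is then
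\begin{equation}
G_T=\int d^3x\;\del_-\bar w\,\Big[Ts\del\bar\del+x^-(\del_iT\del_i+\tau)+\half\tau(x^-)^2\del_-+2s(\del T\,\bar\del-\bar\del T\,\del-\tau)\Big]w+\mathcal O(\kappa)\,.
\end{equation}
The operator in square brackets, multiplied on the left by $\del_-$, is Hermitian. This checks \eqref{dOmega} at lowest order.

\subsection*{The square root}

Set $\kappa'=\kappa/\sqrt2$. With the normalization \eqref{gauge}, this is the cubic coupling written as $2\kappa$ in~\cite{ABM2,ABMMS}. Expanding \eqref{root} and \eqref{Dclosed} gives
\begin{equation}\label{root1}
\cDb h=\bar\del h+\kappa's\Big[h\,\del_-\del\bar h-2\del_-h\,\del\bar h-\bar h\,\del_-\del h+s\del(\del_-h\,\del_-\bar h)\Big]-\kappa'h\,\del\bar h+\mathcal O(\kappa^2)\,.
\end{equation}
Define a real-linear operator on radiative quantities by
\begin{equation}
\mathsf My=\kappa'\big[\del_-(h\,s\bar y)-s(h\,\del_-\bar y)\big]\,.
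\end{equation}
The integral $\int\bar y_1\mathsf My_2=\kappa'\int h\,(s\bar y_1\,\del_-\bar y_2-\del_-\bar y_1\,s\bar y_2)$ is antisymmetric in $y_1,y_2$. Hence $e^{\mathsf M}$ preserves $\int\bar yy$, and $e^{\mathsf M}\cDb h$ is another square root of $H$ to all orders. Collecting the coefficients of $\del h$ and $\del\bar h$,
\begin{equation}
e^{\mathsf M}\,\cDb h=\bar\del h+\kappa'\frac1{\del_-^2}\Big(\frac\del{\del_-}\bar h\,\del_-^3h-\bar h\,\del_-^2\del h\Big)+\mathcal O(\kappa^2)\,.
\end{equation}
This is the root of~\cite{BBK,ABM2}. In particular, \eqref{QF} reproduces the known cubic vertex.

\subsection*{Invariance of the free Hamiltonian}

For $X^a=x^a$, and to first order in $C$ and in $u$, equation \eqref{root} reads
\begin{align}
\cDb h={}&\bar\del u+\del\bar\del C\,(\half x^--2s)\,\bar\del u+\del\bar\del^2C\,\big(2s-\half(x^-)^2\del_-\big)u\nonumber\\
&+\bar\del^2C\,(2s-x^-)\,\del u-2\del^2C\,s\,\del\bar u\,.
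\end{align}
Vary this at $C=0$, with $\delta C=T$ and with $\delta u$ the homogeneous part of \eqref{dT}. The terms in $\bar\del^2T$ and $\bar\del\tau$ cancel. With $y=\bar\del u$, the result is
\begin{align}
\delta_T\,\cDb h={}&s\big(T\del\bar\del+2\del T\,\bar\del-\bar\del T\,\del-2\tau\big)y+x^-(\del_iT\del_i+\tau)\,y\nonumber\\
&+\half\tau\big((x^-)^2\del_-+x^-\big)y-2\del^2T\,s\bar y\,.
\end{align}
The three operators acting on $y$ are anti-Hermitian, and $\int\del^2T\,\bar y\,s\bar y=0$. Thus $\delta_TH=0$ at this order, in agreement with \eqref{dH}.

\end{document}
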